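\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\abl}{\mathfrak{a}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\St}{\mathcal{S}}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On the homology of congruence subgroups of solvable level in automorphism groups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the stabilizer in $\Aut(F_n)$ of an epimorphism onto a finite solvable group $G$ satisfies integral homological stability, in a linear range which depends only on the number of generators of $G$. This extends Dunwoody's theorem on Nielsen equivalence to all homological degrees. In a range of the same kind, the homology of this stabilizer vanishes when the coefficients are a reduced polynomial functor of the kernel of the epimorphism. Both results also hold for polycyclic groups and for finitely generated metabelian groups.
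\end{abstract}

\section*{Introduction}

The homology of the groups $\Aut(F_n)$ in large rank is now well understood. It stabilizes by work of Hatcher and Vogtmann \cite{Ha,HVc}, and Galatius \cite{Gal} identified the limit with the homology of the infinite symmetric group. Djament and Vespa \cite{DV} showed that the limit becomes zero when the coefficients are twisted by a reduced covariant polynomial functor. Randal-Williams and Wahl \cite{RWW} obtained stable ranges for all polynomial coefficients.

These results do not reach the congruence subgroups
$$\Gamma(\pi)=\{\varphi\in\Aut(F_n)\mid \pi\varphi=\pi\},$$
where $\pi:F_n\to G$ is an epimorphism. Their homology is that of $\Aut(F_n)$ with coefficients in the permutation module on the epimorphisms $F_n\to G$, and for $G\neq1$ this module is not polynomial. Homological degree $0$ is already a serious matter, since it asks for the number of Nielsen classes of generating $n$-tuples of $G$. For finite simple groups this is the subject of Wiegold's conjecture (see \cite{Pak}). For finite solvable groups, Dunwoody \cite{Du} proved that there is a single class as soon as $n$ exceeds the minimal number of generators, however large $G$ may be.

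We show that this independence of the level persists in every homological degree. Let $G$ be generated by $d\geq1$ elements, and let $c$ be given by any applicable line of the following table.
\begin{center}
\begin{tabular}{l|l}
$G$ finite solvable & $c=2d+3$\\
$G$ polycyclic & $c=3d+4$\\
$G$ metabelian & $c=(d+2)^2$\\
$G$ finite & $c=2d+\ell+2$
\end{tabular}
\end{center}
In the last line, $\ell\geq1$ is an upper bound for the lengths of the chains of subgroups in the \emph{non-abelian} chief factors of $G$. Write $\pi^+:F_{n+1}\to G$ for the extension of $\pi$ which kills the last generator.

\begin{thi}\label{thA}
For $n\geq c-2$, the group $\Aut(F_n)$ acts transitively on the epimorphisms $\pi:F_n\to G$. The map
$$H_i(\Gamma(\pi);\Z)\longrightarrow H_i(\Gamma(\pi^+);\Z)$$
is surjective for $n\geq4i+c-1$ and bijective for $n\geq4i+c+3$.
\end{thi}

\noindent(Thus the single bound $n\geq4i+2d+6$ serves for all finite solvable groups on $d$ generators, whatever their order, exponent or derived length.)

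The closest earlier result known to us is Putman's theorem \cite{Pu} for mapping class groups, itself an analogue of the theorem of Ellenberg, Venkatesh and Westerland \cite{EVW} on Hurwitz spaces. Putman treats abelian groups $G$, in a range governed by their rank, and finite groups, in a range which grows linearly with their order. For graphs, Randal-Williams \cite{RW} proved stability for moduli spaces of maps to a simply connected space; Theorem~\ref{thA} concerns maps to $BG$. Ranges independent of the level are familiar in linear algebra, where they come from stable rank conditions (see \cite{vdK,Ch}). We know of no earlier range of this kind for non-abelian $G$, and of no earlier stability theorem for $\Gamma(\pi)$ with $G$ infinite and non-abelian. When $G$ is abelian, the groups $\Gamma(\pi)$ are partial Torelli groups, whose finite presentability is studied by Ershov \cite{Er}. When $G$ is free nilpotent of rank $d$, they contain a term of the Andreadakis filtration, and our range does not depend on the nilpotency class.

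The kernel $R_\pi$ of $\pi$ is a free group on which $\Gamma(\pi)$ acts. For finite $G$, its abelianization is the source of the arithmetic quotients of Grunewald and Lubotzky \cite{GL}. Our second result extends the vanishing theorem of \cite{DV} to these representations.

\begin{thi}\label{thB}
Let $\Phi$ be a reduced polynomial functor of degree at most $e$ from free groups to abelian groups. Then
$$H_i(\Gamma(\pi);\Phi(R_\pi))=0\qquad\text{for } n\geq4i+2e+c.$$
\end{thi}

For $G=1$ and $n\to\infty$ this is Theorem~1 of \cite{DV}.

Our results have three limitations. We do not compute the stable value in Theorem~\ref{thA}. We do not reach $IA_n$ or the principal congruence subgroups, for which $d=n$. Finally, we do not obtain a range depending only on $d$ for \emph{all} finite groups. In degree $0$, such a range would prove Wiegold's conjecture for all sufficiently large $n$.

\medskip

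We now describe the method. The group $\Gamma(\pi)$ acts on the complex $Y(\pi)$ of sphere systems in $\#^n(S^1\times S^2)$ whose complement is connected and still surjects onto $G$. The main task is to show that $Y(\pi)$ is highly acyclic. A direct induction along a chief series of $G$ loses some acyclicity at each step, and the number of steps is unbounded. We avoid this loss in the first two of the following three stages.
\begin{enumerate}
\item In Section~\ref{s2} we introduce a complex of \emph{frames}, which are partial bases of $F_n$ lifting a fixed generating tuple of $G$. Once a frame is given, the value of $\pi$ on any further basis element can be corrected at will. It follows that the frames independent of a given one form a complex whose acyclicity does not depend on $G$.
\item In Section~\ref{s3} we compare the frames for $G$ and for $G/M$ \emph{in the same free group}. If $M$ is an abelian minimal normal subgroup, a frame for $G/M$ generates either $G$ or a maximal subgroup. This is Dunwoody's observation. We deduce from it that the two complexes have the same homology in a range which depends only on $d$, so the comparison can be repeated any number of times.
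\item In Sections~\ref{s4} and~\ref{s5} we study the action on $Y(\pi)$. The homology of the stabilizers involves tensor powers of $R_\pi^{\rm ab}$, so we prove stability for all these coefficients at once. The use of relative spectral sequences here follows \cite{RWres}.
\end{enumerate}

\section{Notation and reminders}\label{s1}

Homology is taken with integer coefficients unless others are displayed. A space is \emph{$k$-acyclic} if its reduced homology vanishes in degrees at most $k$. So $(-1)$-acyclic means non-empty, and there is no condition for $k\leq-2$.

The letter $F$ denotes a free group of finite rank $n$. A \emph{partial basis} is a subset of a basis. A subset of a free factor $A$ of $F$ is a partial basis of $A$ if and only if it is one of $F$. The \emph{corank} of $A$ is $n-\mathrm{rk}\,A$. We put $F^+=F*\langle z\rangle$, and extend each homomorphism $\pi:F\to G$ to $\pi^+:F^+\to G$ by $\pi^+(z)=1$.

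As in \cite{DV}, $\gr$ is the category of free groups of finite rank and $\abl$ is the abelianization functor. A functor on $\gr$ is reduced if it vanishes on the trivial group. We extend functors on $\gr$ to all free groups by filtered colimits; this operation is exact.

\subsection{Sphere systems}

Identify $F$ with the fundamental group of $\#^n(S^1\times S^2)$ minus an open ball, based on the boundary. Let $Y(F)$ be the simplicial complex of isotopy classes of systems of disjoint embedded $2$-spheres with connected complement. For a simplex $\sigma$, let $F_\sigma\leq F$ be the fundamental group of the complement. We use the following facts; see \cite{La,Ha} for the first two.

\begin{itemize}
\item[(S1)] If $\sigma=\{S_1,\dots,S_q\}$, then $F=F_\sigma*\langle x_1,\dots,x_q\rangle$, where the loop $x_r$ crosses $S_r$ once and misses the other spheres. For a face $\tau$ of $\sigma$, the group $F_\tau$ is generated by $F_\sigma$ and the $x_r$ with $S_r\notin\tau$.
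\item[(S2)] The group $\Aut(F)$ acts on $Y(F)$, transitively on the simplices of each dimension. The stabilizer of $\sigma$ is an extension of $\Z/2\wr\mathfrak S_q$ by the group of automorphisms $\varphi$ such that
\begin{equation}\label{eq-stab}
\varphi(F_\sigma)=F_\sigma,\qquad \varphi(x_r)=a_r^{-1}x_rb_r\quad\text{with }a_r,b_r\in F_\sigma .
\end{equation}
The inclusion of manifolds gives an $\Aut(F)$-equivariant map $Y(F)\to Y(F^+)$, which replaces $F_\sigma$ by $F_\sigma^+$.
\item[(S3)] Let $B$ be a free factor of corank $m$, and let $Y_B\subset Y(F)$ consist of the $\sigma$ with $B\leq F_\sigma$. Then $Y_B$ is $(m-2)$-acyclic, and the link in $Y_B$ of a simplex with $q$ vertices is $(m-q-2)$-acyclic.
\end{itemize}
The first assertion of (S3) is a theorem of Hatcher and Vogtmann \cite[\S2]{HVf}, valid for any positive number of boundary spheres. The second is the same theorem for the manifold cut along the simplex.

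\subsection{A nerve lemma}

Let $P$ and $Q$ be regular cell complexes and let $T$ be a subcomplex of $P\times Q$. For a cell $v$ of $Q$, let $P_v\subset P$ be the union of the cells $u$ with $u\times v\subset T$. Define $Q_u\subset Q$ symmetrically. The next lemma is a homological form of the nerve theorem of Mirzaii and van der Kallen \cite{MvdK}.

\begin{lm}\label{nerve}
Suppose that $Q$ is $k$-acyclic.
\begin{enumerate}
\item If every $P_v$ is $(k-\dim v)$-acyclic, then $T$ is $k$-acyclic.
\item If in addition every $Q_u$ is $(k-\dim u-1)$-acyclic, then $P$ is $k$-acyclic.
\item In (2), for the vertices $v$ it is enough that $P_v$ be $(k-1)$-acyclic and lie in a contractible subcomplex of $P$.
\end{enumerate}
\end{lm}

\begin{proof}
Filtering by the skeleta of $Q$ gives a spectral sequence
$$E^1_{a,b}=\bigoplus_{\dim v=a}\widetilde H_b(P_v)\Longrightarrow H_{a+b+1}(Q,T),$$
where the abutment is the homology of the mapping cone of $T\to Q$. This proves (1). Under the weaker hypothesis of (3), it shows that $T$ is $(k-1)$-acyclic and that $\widetilde H_k(T)$ is generated by the images of the groups $\widetilde H_k(P_v)$ for vertices $v$. In either case $\widetilde H_i(T)\to\widetilde H_i(P)$ is zero for $i\leq k$. The symmetric spectral sequence and the hypothesis on the $Q_u$ show that this map is surjective for $i\leq k$.
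\end{proof}

\section{Partial bases with prescribed values}\label{s2}

In this section $\pi:F\to G$ is a homomorphism to an arbitrary group and $\beta$ is a partial basis of $F$. We put $B=\langle\beta\rangle$, $K=\pi(B)$ and $m=n-|\beta|$.

\begin{lm}\label{out}
Suppose that $\pi(F)\neq K$. Then the subcomplex $Y_B'\subset Y_B$ of the simplices $\sigma$ with $\pi(F_\sigma)\neq K$ is $(m-3)$-acyclic.
\end{lm}

\begin{proof}
Start from the face poset of $Y'_B$ and add the other simplices of $Y_B$ in order of decreasing dimension. Let $\sigma=\{S_1,\dots,S_q\}$ be one of them, so that $\pi(F_\sigma)=K$. Adding $\sigma$ attaches a cone on the join of its link in $Y_B$ with the complex $\Delta$ of its faces lying in $Y_B'$.

By (S1), the set $J$ of spheres $S_r$ with $\pi(x_r)\notin K$ is non-empty, and $\Delta$ consists of the faces which do not contain $J$. So $\Delta$ is a cone if $J\neq\sigma$, and is the boundary of $\sigma$ if $J=\sigma$. In both cases it is $(q-3)$-acyclic. By (S3) the join is $(m-3)$-acyclic. Hence $H_a(Y_B,Y'_B)=0$ for $a\leq m-2$, and the lemma follows from (S3).
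\end{proof}

For a subset $S$ of $G$, let $X_S(F,\beta)$ be the simplicial complex whose simplices are the non-empty sets $\tau\subset\pi^{-1}(S)$, disjoint from $\beta$, such that $\beta\cup\tau$ is a partial basis. For $S=G$ these are links in the complex of partial bases, whose homotopy type is determined in \cite{SC}.

\begin{lm}\label{prim}
The complex $X_S(F,\beta)$ is $k$-acyclic in each of the following cases:
\begin{enumerate}
\item $K=G$, the set $S$ is non-empty, and $m\geq2k+3$;
\item $\pi(F)\neq K$, $S=G\setminus K$, and $m\geq2k+4$.
\end{enumerate}
\end{lm}

\begin{proof}
We use induction on $k$; there is nothing to prove for $k\leq-2$. Put $P=X_S(F,\beta)$. Let $Q=Y_B$ in the first case and $Q=Y_B'$ in the second. By (S3) and Lemma~\ref{out}, $Q$ is $k$-acyclic. Let $T$ consist of the cells $\tau\times\sigma$ with $\tau\subset F_\sigma$.

If $\tau$ has dimension $p$, then $Q_\tau=Y_{\langle\beta\cup\tau\rangle}$ in both cases. This complex is $(m-p-3)$-acyclic, hence $(k-p-1)$-acyclic.

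If $\sigma$ has dimension $p$, then $P_\sigma=X_S(F_\sigma,\beta)$. This is a complex of the same kind as $P$, with $m$ replaced by $m-p-1$. By induction it is $(k-p)$-acyclic if $p\geq1$, and $(k-1)$-acyclic if $p=0$.

Finally, let $\sigma$ be a vertex and write $F=F_\sigma*\langle x\rangle$. Multiplying $x$ by an element of $F_\sigma$, we can arrange that $\pi(x)\in S$. In the first case this is possible because $\pi(F_\sigma)=G$. In the second, either $\pi(x)\notin K$ already, or we multiply by an element whose image is not in $K$. Then $x$ is a vertex of $P$, and $P$ contains the cone on $P_\sigma$ with apex $x$. Lemma~\ref{nerve}(3) applies.
\end{proof}

From now on we fix generators $g_1,\dots,g_d$ of $G$. Each quotient of $G$ is equipped with the images of these generators.

\begin{defi}\label{frames}
The \emph{complex of frames} $Z(\pi,\beta)$ is the subcomplex of $\prod_{r=1}^dX_{\{g_r\}}(F,\beta)$ formed by the cells $\tau_1\times\dots\times\tau_d$ such that $\beta,\tau_1,\dots,\tau_d$ are pairwise disjoint and their union is a partial basis.
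\end{defi}

We also regard a cell $\gamma$ of $Z(\pi,\beta)$ as the set $\tau_1\cup\dots\cup\tau_d$. If the cell has dimension $p$, this set has $p+d$ elements, and its image generates $G$.

\begin{defi}
A subgroup $K$ of $G$ is \emph{$c$-good} if $Z(\pi,\beta)$ is $k$-acyclic for every epimorphism $\pi:F\to G$, every partial basis $\beta$ with $\pi\langle\beta\rangle\supseteq K$, and every $k$ such that $n-|\beta|\geq2k+c$.
\end{defi}

\begin{pr}\label{top}
The subgroup $G$ is $(d+2)$-good.
\end{pr}

\begin{proof}
Suppose that $\pi(B)=G$ and $m\geq2k+d+2$. Define $Z_r$ like $Z(\pi,\beta)$, using only $g_1,\dots,g_r$, and let $Z_0$ be a point. Then $Z_r$ is a subcomplex of $X_{\{g_r\}}(F,\beta)\times Z_{r-1}$. Its fibre over a $p$-cell $\gamma$ of $Z_{r-1}$ is $X_{\{g_r\}}(F,\beta\cup\gamma)$. Since
$$m-(p+r-1)\geq2(k-p)+3,$$
this fibre is $(k-p)$-acyclic by Lemma~\ref{prim}(1). By Lemma~\ref{nerve}(1) and induction on $r$, every $Z_r$ is $k$-acyclic.
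\end{proof}

\section{The behaviour of frames along a normal series}\label{s3}

We have two ways of producing good subgroups. The first increases the constant by one.

\begin{lm}\label{step}
Let $c\geq d+2$ and let $K\neq G$. If every subgroup strictly containing $K$ is $c$-good, then $K$ is $(c+1)$-good.
\end{lm}

\begin{proof}
We may assume that $\pi\langle\beta\rangle=K$. Suppose that $m=n-|\beta|\geq2k+c+1$, and put
$$P=Z(\pi,\beta),\qquad Q=X_{G\setminus K}(F,\beta).$$
By Lemma~\ref{prim}(2), $Q$ is $k$-acyclic. Let $T$ consist of the cells $\gamma\times\tau$ such that $\beta,\gamma,\tau$ are disjoint and their union is a partial basis.

If $\tau$ has dimension $p$, then $P_\tau=Z(\pi,\beta\cup\tau)$. The image of $\langle\beta\cup\tau\rangle$ strictly contains $K$, and $m-p-1\geq2(k-p)+c$. So $P_\tau$ is $(k-p)$-acyclic.

If $\gamma$ has dimension $p$, then $Q_\gamma=X_{G\setminus K}(F,\beta\cup\gamma)$. The image of $\langle\beta\cup\gamma\rangle$ is $G$, and $m-p-d\geq2(k-p-1)+3$. So $Q_\gamma$ is $(k-p-1)$-acyclic by Lemma~\ref{prim}(1). We conclude by Lemma~\ref{nerve}(2).
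\end{proof}

The second is the central point of the paper: the constant for $K$ in its conclusion is the same as the constant for $KM/M$ in its hypothesis.

\begin{lm}\label{quot}
Let $c\geq d+2$, let $M$ be a normal subgroup of $G$, and let $K\leq G$. Suppose that
\begin{enumerate}
\item $KM/M$ is $(c+d)$-good in $G/M$;
\item every subgroup $L\supseteq K$ with $LM=G$ is $c$-good in $G$.
\end{enumerate}
Then $K$ is $(c+d)$-good in $G$.
\end{lm}

\begin{proof}
Suppose that $\pi\langle\beta\rangle\supseteq K$ and $m=n-|\beta|\geq2k+c+d$. Let $\bar\pi:F\to G/M$ be induced by $\pi$, and put
$$P=Z(\pi,\beta),\qquad Q=Z(\bar\pi,\beta).$$
By (1), $Q$ is $k$-acyclic. Let $T$ consist of the cells $\gamma\times\gamma'$ such that $\beta,\gamma,\gamma'$ are disjoint and their union is a partial basis.

If $\gamma'$ is a $p$-cell of $Q$, then $P_{\gamma'}=Z(\pi,\beta\cup\gamma')$. The subgroup $L=\pi\langle\beta\cup\gamma'\rangle$ contains $K$ and satisfies $LM=G$. Since $m-p-d\geq2(k-p)+c$, hypothesis (2) shows that $P_{\gamma'}$ is $(k-p)$-acyclic.

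If $\gamma$ is a $p$-cell of $P$, then $Q_\gamma=Z(\bar\pi,\beta\cup\gamma)$, and $\bar\pi\langle\beta\cup\gamma\rangle=G/M$. Since $m-p-d\geq2(k-p-1)+d+2$, Proposition~\ref{top} shows that $Q_\gamma$ is $(k-p-1)$-acyclic. We conclude by Lemma~\ref{nerve}(2).
\end{proof}

To treat finite and infinite solvable groups together, we use the Krull dimension of modules \cite[Chapter~6]{MR}. The zero module has dimension $-1$, and a non-zero module of finite length has dimension $0$. A non-zero module is \emph{critical} if all its proper quotients have strictly smaller dimension. A noetherian module of dimension at most $\delta$ has a finite filtration whose quotients are critical of dimension at most $\delta$. A reader interested only in finite groups may take $\delta=0$ and read ``simple'' for ``critical''.

Say that a normal subgroup $N$ of $G$ has \emph{dimension at most $\delta$} if it has a finite series of subgroups, normal in $G$, whose quotients are abelian and are noetherian $\Z[G]$-modules of Krull dimension at most $\delta$. Put
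$$c_\delta=(\delta+2)(d+1)+1 .$$
Thus $c_{-1}=d+2$ and $c_\delta=c_{\delta-1}+d+1$.

\begin{thm}\label{good}
\begin{enumerate}
\item If $N$ is a normal subgroup of dimension at most $\delta$ and $KN=G$, then $K$ is $c_\delta$-good.
\item If $G$ is finite and $\ell$ is as in the introduction, then the trivial subgroup is $(2d+\ell+2)$-good.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $N=1$, and in particular if $\delta=-1$, this is Proposition~\ref{top}. In general we use induction on $\delta$, and then on the length of a series of $N$ with critical quotients. Let $M$ be the smallest non-trivial term of this series. By the second induction, $KM/M$ is $c_\delta$-good in $G/M$. By Lemma~\ref{quot}, applied with $c=c_{\delta-1}+1$, it suffices to show that every subgroup $L$ with $LM=G$ is $(c_{\delta-1}+1)$-good.

The subgroup $M'=L\cap M$ is normalized by $L$ and by the abelian group $M$, so it is normal in $G$. Suppose first that $M'\neq1$. We claim that $L$ is $c_{\delta-1}$-good. If $\delta=0$, then $M$ is a simple module, so $L=G$ and the claim holds. If $\delta\geq1$, then $M/M'$ has dimension at most $\delta-1$, so $L/M'$ is $c_{\delta-1}$-good in $G/M'$ by the first induction. The only subgroup $L'\supseteq L$ with $L'M'=G$ is $G$. The claim therefore follows from Lemma~\ref{quot} for $M'$, with $c=c_{\delta-1}-d\geq d+2$.

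Suppose now that $M'=1$. Every subgroup $L'$ strictly containing $L$ satisfies $L'=L(L'\cap M)$, so it meets $M$ non-trivially. It is $c_{\delta-1}$-good by the claim. Hence $L$ is $(c_{\delta-1}+1)$-good by Lemma~\ref{step}.

(2) We use induction on $|G|$, the trivial group being covered by Proposition~\ref{top}. Let $M$ be a minimal normal subgroup and suppose that $LM=G$. A subgroup containing $L$ is determined by its intersection with $M$. If $M$ is abelian, this intersection is $1$ or $M$. So in all cases the chains of subgroups from $L$ to $G$ have length at most $\ell$. By Proposition~\ref{top} and repeated use of Lemma~\ref{step}, $L$ is $(d+2+\ell)$-good. Lemma~\ref{quot}, with $K=1$ and $c=d+2+\ell$, completes the induction.
\end{proof}

A finite solvable group has dimension at most $0$, and a polycyclic group has dimension at most $1$. A metabelian group on $d$ generators has dimension at most $d+1$, because its derived subgroup is a finitely generated module over $\Z[\Z^d]$. We have
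$$c_0=2d+3,\qquad c_1=3d+4,\qquad c_{d+1}=(d+2)^2 .$$
So in each line of the table of the introduction, \emph{the trivial subgroup of $G$ is $c$-good, and $c\geq2d+3$}. This is all that we use about $G$ and $c$ from now on.

For an epimorphism $\pi:F\to G$, let $Y(\pi)\subset Y(F)$ be the subcomplex of the simplices $\sigma$ with $\pi(F_\sigma)=G$.

\begin{cor}\label{acyclic}
\begin{enumerate}
\item For $n\geq c-2$, the group $\Aut(F)$ acts transitively on the epimorphisms $F\to G$.
\item For $n\geq2k+c$, the complex $Y(\pi)$ is $k$-acyclic.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The complex $Z(\pi,\emptyset)$ is non-empty. Complete one of its vertices to a basis of $F$, and multiply the other basis elements by words in this vertex. We obtain a basis whose image is $(g_1,\dots,g_d,1,\dots,1)$.

(2) We may assume that $k\geq-1$. Put $P=Y(\pi)$ and $Q=Z(\pi,\emptyset)$, so that $Q$ is $k$-acyclic. Let $T$ consist of the cells $\sigma\times\gamma$ with $\gamma\subset F_\sigma$. For a $p$-cell $\gamma$, we have $P_\gamma=Y_{\langle\gamma\rangle}$. This is $(n-p-d-2)$-acyclic by (S3), hence $(k-p)$-acyclic. For a $p$-simplex $\sigma$, we have $Q_\sigma=Z(\pi|_{F_\sigma},\emptyset)$. This is $(k-p-1)$-acyclic because $n-p-1\geq2(k-p-1)+c$. Apply Lemma~\ref{nerve}(2).
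\end{proof}

\section{The homology of the stabilizers of sphere systems}\label{s4}

Let $\E(F)$ be the groupoid whose objects are the epimorphisms $\pi:F\to G$, and whose morphisms $\pi\to\pi'$ are the $\varphi\in\Aut(F)$ with $\pi'\varphi=\pi$. The free abelian groups $V_\pi=R_\pi^{\rm ab}$ form a functor $V$ on $\E(F)$. For $j\geq0$, put
$$H_i(n,j)=H_i(\E(F);V^{\otimes j})=\bigoplus_{[\pi]}H_i(\Gamma(\pi);V_\pi^{\otimes j}),$$
where the sum is over the $\Aut(F)$-orbits. Automorphisms of $F$ act trivially on this group, so it depends only on $n$, up to canonical isomorphism.

The assignment $\pi\mapsto\pi^+$ induces stabilization maps $s:H_i(n,j)\to H_i(n+1,j)$. Let $D_i(n,j)$ be the relative homology of the pair $(\E(F^+),\E(F))$, each groupoid being taken with its own coefficients $V^{\otimes j}$. There is an exact sequence
$$H_i(n,j)\xrightarrow{s}H_i(n+1,j)\to D_i(n,j)\xrightarrow{\partial}H_{i-1}(n,j)\xrightarrow{s}H_{i-1}(n+1,j).$$
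Adjoining to both $F$ and $F^+$ a further generator $x$, with trivial image in $G$, gives a map $s':D_i(n,j)\to D_i(n+1,j)$.

\begin{lm}\label{twice}
The composite of two consecutive maps $s'$ is zero.
\end{lm}

\begin{proof}
The map $s'$ is part of a morphism of exact sequences, whose components on the absolute groups are the maps $s$. For $y\in D_i(n,j)$ we get $\partial s'y=s\partial y=0$. So $s'y$ is the image of some $y'\in H_i(n+2,j)$. Then $s's'y$ is the image of $sy'$ in $D_i(n+2,j)$, which is zero.
\end{proof}

Let $A$ be free of rank $a$, let $q\geq1$, and put $F=A*\langle x_1,\dots,x_q\rangle$. Define a subgroupoid $\St_q(A)$ of $\E(F)$ as follows. Its objects are the $\pi$ with $\pi(A)=G$. Its morphisms are the automorphisms of the form \eqref{eq-stab}, with $A$ in place of $F_\sigma$. Put
$$D^q_u(a,j)=H_u(\St_q(A^+),\St_q(A);V^{\otimes j}).$$
Extending epimorphisms by $x_r\mapsto1$ and automorphisms by $x_r\mapsto x_r$ defines a map $\iota:D_u(a,j)\to D^q_u(a,j)$.

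\begin{pr}\label{stab}
Fix $u$ and $j$. Consider the groups $D_v(a,j'+w)$ for the triples $(v,w,j')$ of non-negative integers with $v+w\leq u$ and $j'\leq j$.
\begin{enumerate}
\item If they all vanish, then $D^q_u(a,j)=0$.
\item If they all vanish except possibly for the triple $(u,0,j)$, then $\iota$ is surjective.
\end{enumerate}
\end{pr}

\begin{proof}
Since $\pi(A)=G$, every object of $\St_q(A)$ is isomorphic to one with $\pi(x_r)=1$ for all $r$. We replace $\St_q(A)$ by the full subgroupoid on these objects, which correspond to the epimorphisms $\rho=\pi|_A$.

An automorphism $\varphi$ of the form \eqref{eq-stab} is a morphism $\pi\to\pi'$ if and only if $\rho'\varphi|_A=\rho$ and $\rho'(a_r)=\rho'(b_r)$ for all $r$. Therefore
$$\varphi\longmapsto\big(\varphi|_A,\ \rho'(a_1),\dots,\rho'(a_q)\big)$$
defines a functor $\St_q(A)\to\E(A)\times G^q$. It is bijective on objects and full, and its kernel at $\rho$ is $R_\rho^{2q}$.

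The group $R_\pi$ is the free product of $R_\rho$ and of the free group on the elements $yx_ry^{-1}$, where $y$ runs through a transversal of $R_\rho$ in $A$. This gives an exact sequence of functors on $\St_q(A)$,
$$0\to V_\rho\to V_\pi\to\Z[G]^q\to0,$$
in which the last term is acted on through $G^q$, by translations. So $V_\pi^{\otimes j}$ has a finite filtration which begins with $V_\rho^{\otimes j}$. Its other quotients have the form $V_\rho^{\otimes j'}\otimes N$, where $j'<j$ and $N$ is a $\Z$-free $G^q$-module. The kernel $R_\rho^{2q}$ acts trivially on all these quotients. Since $R_\rho$ is free, $H_w(R_\rho^{2q})$ is a direct sum of copies of $V_\rho^{\otimes w}$, as a functor on $\E(A)$. All this is compatible with $A\to A^+$.

Now apply the relative Hochschild--Serre spectral sequence for the kernel $R_\rho^{2q}$, and then that of the product $\E(A)\times G^q$. They show that $D^q_u(a,j)$ has a finite filtration by subquotients of groups
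$$H_{u-v-w}\big(G^q;\ \text{a direct sum of copies of }D_v(a,j'+w)\big).$$
This proves (1).

Under the hypothesis of (2), the coefficient quotients with $j'<j$ contribute nothing in degree $u$. So $D^q_u(a,j)$ is a quotient of
$$D'=H_u(\St_q(A^+),\St_q(A);V_\rho^{\otimes j}),$$
through which $\iota$ factors. The terms with $w>0$ vanish in total degree $u$, so $D'$ injects into
$$H_u(\E(A^+)\times G^q,\E(A)\times G^q;V_\rho^{\otimes j}).$$
This last group equals $D_u(a,j)$, because $G^q$ acts trivially on the coefficients and $D_v(a,j)=0$ for $v<u$. The composite $D_u(a,j)\to D'\to D_u(a,j)$ is the identity. Hence $D_u(a,j)\to D'$ is surjective.
\end{proof}

\section{Stability and vanishing}\label{s5}

We can now prove the main result.

\begin{thm}\label{main}
We have $D_i(n,j)=0$ for $n\geq4i+2j+c-1$.
\end{thm}

\begin{proof}
We use induction on $(i,j)$ in lexicographic order. Put $N=4i+2j+c-1$. By Lemma~\ref{twice}, it suffices to show that
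$$s':D_i(n-1,j)\to D_i(n,j)$$
is surjective for all $n\geq N-1$.

Fix such an $n$. The simplicial chains $C_*(Y(\pi))\otimes V_\pi^{\otimes j}$ form a complex of functors on $\E(F)$, augmented over $V^{\otimes j}$ and compatible with $F\to F^+$. Since $n\geq2(i-1)+c$, the complexes $Y(\pi)$ are $(i-1)$-acyclic in ranks $n$ and $n+1$, by Corollary~\ref{acyclic}. So the relative hyperhomology of $(\E(F^+),\E(F))$ with these coefficients surjects onto $D_i(n,j)$ in degree $i$.

Consider the spectral sequence of this hyperhomology,
$$E^1_{p,u}=H_u\big(\E(F^+),\E(F);C_p(Y(-))\otimes V^{\otimes j}\big).$$
We only need $p\leq i$, and then $p<n$. By (S2) and Shapiro's lemma, $E^1_{p,*}$ is the abutment of a Hochschild--Serre spectral sequence for the finite group $\Z/2\wr\mathfrak S_{p+1}$. Its coefficients are the groups $D^{p+1}_*(n-p-1,j)$, twisted by the orientation character of the simplex.

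Suppose that $p\geq1$, $v+w\leq i-p$ and $j'\leq j$. Then $v<i$ and
$$4v+2(j'+w)+c-1\leq N-4p\leq n-p-1 .$$
By induction $D_v(n-p-1,j'+w)=0$. Proposition~\ref{stab}(1) gives $D^{p+1}_u(n-p-1,j)=0$ for $u\leq i-p$. Hence $E^1_{p,i-p}=0$, and $E^1_{0,i}$ surjects onto $D_i(n,j)$.

Suppose now that $v+w\leq i$, $j'\leq j$ and $(v,w,j')\neq(i,0,j)$. Then $(v,j'+w)$ precedes $(i,j)$, and
$$4v+2(j'+w)+c-1\leq N-2\leq n-1 .$$
By induction $D_v(n-1,j'+w)=0$. Proposition~\ref{stab}(1) gives $D^1_u(n-1,j)=0$ for $u<i$, so $D^1_i(n-1,j)$ surjects onto $E^1_{0,i}$. Proposition~\ref{stab}(2) shows that $\iota$ is surjective in degree $i$. We obtain three surjections
$$D_i(n-1,j)\xrightarrow{\iota}D^1_i(n-1,j)\to E^1_{0,i}\to D_i(n,j),$$
whose composite is $s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Transitivity is Corollary~\ref{acyclic}(1). It identifies $H_i(n,0)$ with $H_i(\Gamma(\pi);\Z)$ for $n\geq c-2$. Now apply Theorem~\ref{main} with $j=0$, in degrees $i$ and $i+1$.
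\end{proof}

To obtain vanishing, we show that stabilization is also zero. As in \cite[\S5]{DV}, the reason is that the new generator can be multiplied by the old ones.

\begin{pr}\label{vanish}
For $j\geq1$ and $n\geq4i+2j+c$, we have $H_i(n,j)=0$.
\end{pr}

\begin{proof}
We use induction on $i$. By Theorem~\ref{main}, the map $s:H_i(n-1,j)\to H_i(n,j)$ is surjective. We show that it is zero.

Let $\pi:F\to G$ be an epimorphism with $F$ of rank $n-1$. Write $\Gamma$, $R$ and $V$ for $\Gamma(\pi)$, $R_\pi$ and $V_\pi$. The automorphisms $z\mapsto zr$ of $F^+$, for $r\in R$, generate together with $\Gamma$ a subgroup $R\rtimes\Gamma$ of $\Gamma(\pi^+)$. This subgroup preserves
$$U=(V\oplus\Z z)\otimes V^{\otimes(j-1)}\subset V_{\pi^+}^{\otimes j}.$$
So it suffices to show that the map
\begin{equation}\label{eq-zero}
H_i(\Gamma;V^{\otimes j})\to H_i(R\rtimes\Gamma;U)
\end{equation}
is zero.

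There is an exact sequence $0\to V^{\otimes j}\to U\to V^{\otimes(j-1)}\to0$, and $R$ acts trivially on its two ends. Since $r$ sends the class of $z$ to $z+r$, the connecting map
$$H_1(R;V^{\otimes(j-1)})\to H_0(R;V^{\otimes j})$$
is, up to sign, the identity of $V^{\otimes j}$. As $R$ is free, it follows that
$$H_0(R;U)=V^{\otimes(j-1)},\qquad H_1(R;U)=V^{\otimes(j+1)},$$
and that the higher homology groups vanish.

We have $n-1\geq4(i-1)+2(j+1)+c$, so $H_{i-1}(\Gamma;V^{\otimes(j+1)})=0$ by induction (trivially so if $i=0$). By the Hochschild--Serre spectral sequence, $H_i(R\rtimes\Gamma;U)$ injects into $H_i(\Gamma;V^{\otimes(j-1)})$. The composite of \eqref{eq-zero} with this injection is induced by the zero map $V^{\otimes j}\to U\to V^{\otimes(j-1)}$. Hence \eqref{eq-zero} is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
We use induction on $i$, and then on $e$. A reduced functor of degree $0$ is zero, so let $e\geq1$. The structure theory of \cite[\S2]{DV} provides an exact sequence of functors on $\gr$,
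$$0\to\Phi'\to\bigoplus\abl^{\otimes e}\to\Phi\to\Phi''\to0,$$
where $\Phi'$ and $\Phi''$ are reduced, of degrees at most $e$ and $e-1$ respectively. Evaluate it on $R_\pi$. For $n\geq4i+2e+c$, the group $H_i(\Gamma(\pi);V_\pi^{\otimes e})$ vanishes by Proposition~\ref{vanish}. The groups $H_{i-1}(\Gamma(\pi);\Phi'(R_\pi))$ and $H_i(\Gamma(\pi);\Phi''(R_\pi))$ vanish by induction. The result follows from the long exact sequences.
\end{proof}

\begin{rem}
The range in Theorem~\ref{thA} is the same for all finite quotients $G$ of a prosolvable group topologically generated by $d$ elements, and the stabilization maps are natural in $G$. So the inverse limit over these quotients of the groups $H_i(\Gamma(\pi);\Z/p^r)$ is independent of $n$ for $n\geq4i+2d+6$. This may be compared with the theorem of Calegari and Emerton \cite{CE} on the completed homology of special linear groups.
\end{rem}

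The slope $4$ comes from the double use of $s'$ in Lemma~\ref{twice}, and we do not expect it to be optimal. The more substantial question is the dependence on $\ell$ for general finite groups. Lemma~\ref{quot} isolates what is missing: a range depending only on $d$ would follow if the supplements of non-abelian minimal normal subgroups were $c$-good for some $c=c(d)$. For a simple group, this statement is a higher-dimensional form of Wiegold's conjecture in large rank.

\end{document}
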